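\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\skp}{\kw{skip}}
\newcommand{\hav}[1]{\kw{hav}\ #1}
\newcommand{\havf}[2]{\kw{havf}\ #1\ #2}
\newcommand{\asrt}[1]{\kw{assert}\ #1}
\newcommand{\ifc}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\whl}[2]{\kw{while}\ #1\ \kw{do}\ #2}
\newcommand{\biif}[5]{\kw{if}\ #1\ \ #2\ \ #3\ \ #4\ \ #5}
\newcommand{\biwh}[4]{\kw{while}\ #1\ \kw{algn}\ #2\ \kw{vnt}\ #3\ \kw{do}\ #4}
\newcommand{\emb}[2]{\langle #1\mid #2\rangle}
\newcommand{\Lp}[1]{\overleftarrow{#1}}
\newcommand{\Rp}[1]{\overrightarrow{#1}}
\newcommand{\br}[1]{{#1}^{\mathrm r}}
\newcommand{\lf}[1]{{#1}^{\triangleleft}}
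\newcommand{\rg}[1]{{#1}^{\triangleright}}
\newcommand{\eto}{\overset{\exists}{\leadsto}}
\newcommand{\bto}{\leadsto}
\newcommand{\chk}{\kw{chk}}
\newcommand{\ann}{\kw{ann}}
\newcommand{\cmp}{\kw{cmp}}
\newcommand{\rt}{\kw{rt}}
\newcommand{\best}{\kw{best}}
\newcommand{\core}{\kw{core}}
\newcommand{\TT}{\mathrm{tt}}
\newcommand{\FF}{\mathrm{ff}}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cF}{\mathcal F}
\newcommand{\Lo}{\mathit{Lo}}\newcommand{\Ro}{\mathit{Ro}}\newcommand{\Jo}{\mathit{Jo}}
\newcommand{\vs}{\mathit{vs}}\newcommand{\ws}{\mathit{ws}}\newcommand{\pc}{\mathit{pc}}
\newcommand{\go}[1]{{!}#1}

\title{Filtering to Forall-Forall Is Complete for Every Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

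\begin{document}
\maketitle

\begin{abstract}
The filter-adequacy transformation of Nagasamudram, Banerjee, Kanjamala and
Naumann reduces a $\forall\exists$ judgment about two programs to a
$\forall\forall$ judgment about a product program. Their main theorem says that
the reduction is sound. We prove a converse that puts no restriction on how the
programs are aligned. Given prophecy variables for the final left state, every
well-formed product has a canonically annotated form for which the
$\forall\exists$ judgment is equivalent to two $\forall\forall$ judgments. We
also settle the same authors' conjecture that their logic ERHL is alignment
complete. With the four rewriting laws they list, it is false. With six further
laws, all sound in the presence of assertion failure, it is true, both for the
logic and for the transformation. Lexicographic variants are retained, although
the logic and the transformation offer only integer ones. Other well-founded
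variants are replaced, and we show that this cannot always be avoided.
\end{abstract}

\section{Introduction}

Refinement and possibilistic noninterference compare runs of nondeterministic
programs under an alternation of quantifiers. The $\forall\exists$ judgment
$c\mid c':\cR\eto\cS$ says that, from $\cR$-related states, $c$ cannot fail and
each of its terminating runs is answered by a terminating run of $c'$ with an
$\cS$-related result. Most verification tools instead prove properties of all
runs, or of all pairs of runs ($\forall\forall$).

Nagasamudram, Banerjee, Kanjamala and Naumann~\cite{NBKN} connect the two. The
user writes a \emph{bicom} $B$, a product program that interleaves its
projections $\Lp B$ and $\Rp B$. The interleaving is called the
\emph{alignment}. Choices on the right are restricted by \emph{filters}, and
loops carry integer \emph{variants}. A transformation $\chk$ inserts assertions
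that justify the filters, and the main theorem of~\cite{NBKN} is
\begin{equation}\label{eq:sound}
\models\chk(B):\cR\bto\cS\quad\text{implies}\quad
\models\Lp B\mid\Rp B:\cR\eto\cS .
\end{equation}

This leaves three questions. Can every valid judgment be verified with some
bicom? Can it be verified with the alignment the user has chosen? And if it has
a proof by a product automaton with simple assertions, do those assertions
suffice? The analogue of the first question has a positive answer for several
program logics~\cite{NBN,Beutner,RHHL}. The third property is \emph{alignment
completeness}~\cite{NN}. It is known for a $\forall\exists$ logic of programs
that cannot fail~\cite{NBN}. For ERHL, the logic with failure that underlies
(\ref{eq:sound}), it is conjectured in~\cite[Appendix~C]{NBKN}.

We answer all three questions without changing $\chk$.

\begin{description}
\item[Completeness for every alignment.]
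For the left-first alignment, a canonical choice of filters and variants turns
(\ref{eq:sound}) into an equivalence (Theorem~\ref{thm:seq}). For arbitrary
alignments that is false. We obtain an equivalence for all of them by adding
prophecy variables to the specification and treating separately the states from
which $c'$ cannot terminate (Theorem~\ref{thm:main}). Neither addition can be
omitted.

\item[Alignment completeness.]
Every proof by a filtered alignment automaton yields a bicom that passes
$\chk$, and an ERHL derivation, with the same invariant. The variant is kept as
well if it is a lexicographic tuple (Theorem~\ref{thm:align}). This uses six
additional rewriting laws, an extension of the kind that~\cite{NBKN} allows.

\item[A matching negative result.]
With only the four rewriting laws listed in~\cite{NBKN}, ERHL is not alignment
complete (Theorem~\ref{thm:neg}).
\end{description}

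Three difficulties shape the proofs. A filter is shared between the joint and
right-only iterations of a loop and cannot read the snapshots taken by $\chk$,
yet it must make progress for all enclosing loops at once. The earlier proof of
alignment completeness rewrites programs in Kleene algebra with tests, which is
unsound once failure is observable. Finally, a lexicographic variant cannot in
general be turned into an integer one within a weak assertion language. We use
one nested loop for each of its components.

\section{Overview}\label{sec:overview}

We write $\lf e$ and $\rg e$ for the value of $e$ in the left and right state.

\paragraph{An alignment that chooses too early.}
The judgment $\hav x\mid\hav y:\TT\eto\lf x=\rg y$ is valid. Suppose it is
aligned as
\[ \havf y\cF;\ \emb{\hav x}\skp , \]
so that $y$ is chosen first, subject to the filter $\cF$. No filter works. The
check requires that some $y$ pass it, and then $x$ may differ from $y$. Now add
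a right variable $\hat x$ that is never assigned, and weaken the postcondition
to $\lf x=\rg{\hat x}\Rightarrow\lf x=\rg y$. The filter $\rg y=\rg{\hat x}$
succeeds. Nothing is lost, because the initial value of $\hat x$ is arbitrary.

\paragraph{An alignment that fails too early.}
Consider $\emb\skp{\asrt\FF};\emb{\whl\TT\skp}\skp$. Its projections satisfy
every $\forall\exists$ specification, since the left one diverges. But the bicom
fails before the left side starts, and prophecy cannot prevent that. So where
the right program has no terminating run, we check separately that the left
program has no outcome. Theorem~\ref{thm:main} shows that these two remedies
suffice in general.

\paragraph{An alignment that needs rewriting.}
Let
\[ w_1=\whl{i<n}{(y:=y+i;\,i:=i+1)},\qquad
   w_2=\whl{i<2n}{(y:=y+i;\,i:=i+1)}. \]
Let $\cR_0$ say that $\lf n=\rg n\geq0$ and that $i=y=0$ on both sides. The
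judgment
\begin{equation}\label{eq:split}
w_2\mid (w_1;w_2):\cR_0\eto\lf y=\rg y
\end{equation}
has an easy automaton proof, in which the two sides move together and agree on
all variables. With its four rewriting laws, ERHL can align the left loop with
only one of the right loops. We show that every derivation then needs a
nonlinear assertion.

\paragraph{Summary.}
The chosen alignment never prevents verification
(Section~\ref{sec:every}). With suitable rewriting, the use of bicoms never
forces a stronger invariant than an automaton proof needs
(Section~\ref{sec:align}).

\section{Programs, specifications, and the logic ERHL}\label{sec:progs}

This section and the first half of the next recall the setting of~\cite{NBKN}.
A store maps integer and boolean variables to values. Expressions are functions
of a store, assertions are sets of stores, and relations are sets of pairs of
stores. Two-state expressions are functions of a pair of stores. We write
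$[\cP]$ for the expression that is $1$ on $\cP$ and $0$ elsewhere. Commands are
\[ c::=\skp\mid x:=e\mid\hav x\mid\asrt p\mid c;c\mid\ifc ecc\mid\whl ec . \]
The first four forms are \emph{primitive}. We write $c/s\Downarrow\phi$ if $c$
has outcome $\phi$ from $s$, where $\phi$ is a store or the failure $\lightning$
caused by a false assertion. Commands with the same outcomes from every store
are \emph{semantically equal}.

A finite list $\vs$ of variables \emph{frames} an expression, assertion or
relation that depends only on those variables. It frames a command or bicom if
it frames all its expressions, assertions and relations and contains every
variable it modifies. As in~\cite{NBKN}, programs and specifications are assumed
to have frames.

\begin{definition}
$\models c\mid c':\cR\eto\cS$ means that for all $(s,s')\in\cR$, the command $c$
does not fail from $s$, and whenever $c/s\Downarrow t$ there is $t'$ with
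$c'/s'\Downarrow t'$ and $(t,t')\in\cS$.
\end{definition}

Let $\simeq$ be the least congruence on commands with
\[ \skp;c\simeq c,\qquad c;\skp\simeq c,\qquad \ifc\TT cd\simeq c,\qquad
   \whl\FF c\simeq\skp . \]
The logic ERHL has the following rules, proved sound in~\cite{NBKN}.
\begin{itemize}
\item Axioms relate a primitive command on one side to $\skp$ on the other. For
postcondition $\cQ$, the precondition is $\cQ$ for $\skp$, $\cQ[e/x]$ for
$x:=e$, and $\cQ\wedge p$ for $\asrt p$, each read on the appropriate side. For
$\hav x$ it is $\forall x.\,\cQ$ on the left and $\exists x.\,\cQ$ on the right.
\item \textsc{eSeq} infers $c;d\mid c';d':\cP\eto\cQ$ from
$c\mid c':\cP\eto\cM$ and $d\mid d':\cM\eto\cQ$.
\item \textsc{eIf4} relates two conditionals. It has a premise for each pair of
branches, with the corresponding tests added to the precondition.
\item \textsc{eConseq} is the rule of consequence, \textsc{eDisj} takes the
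disjunction of two preconditions, and \textsc{eFalse} gives any judgment with
precondition $\FF$.
\item \textsc{eRewrite} replaces the commands by $\simeq$-equivalent ones.
\item \textsc{eGhost} replaces all assignments and havocs of a variable by
$\skp$, on both sides. The variable must be a \emph{ghost}: some list that omits
it frames the postcondition and the remaining code.
\item \textsc{eDo} infers
$\whl ec\mid\whl{e'}{c'}:\cQ\eto\cQ\wedge\neg\lf e\wedge\neg\rg{e'}$ from
\begin{align*}
c\mid\skp&:\ \cQ\wedge\lf e\wedge\cP\eto\cQ,\\
\skp\mid c'&:\ \cQ\wedge\rg{e'}\wedge\cP'\wedge E=z\ \eto\ \cQ\wedge0\leq E<z
   \qquad\text{for all }z\in\mathbb Z,\\
c\mid c'&:\ \cQ\wedge\lf e\wedge\rg{e'}\wedge\neg\cP\wedge\neg\cP'\eto\cQ,
\end{align*}
where $E$ is an integer two-state expression, and the side condition
\begin{equation}\label{eq:side}
\cQ\Rightarrow(\lf e=\rg{e'})\vee(\lf e\wedge\cP)\vee(\rg{e'}\wedge\cP').
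\end{equation}
\end{itemize}
We call a derivation \emph{finite} if each family of premises in \textsc{eDo} is
given by one derivation with $z$ as a parameter.

\section{Bicoms and their checks}\label{sec:bicoms}

\subsection{Syntax, semantics, and soundness}

Bicoms are
\[ B::=\emb c{c'}\mid\asrt\cP\mid\havf x\cP\mid B;B\mid\biif{e|e'}BBBB
   \mid\biwh{e|e'}{\cP|\cP'}EB . \]
The left and right projections $\Lp B,\Rp B$ are commands:
\[
\begin{array}{l|l|l}
B&\Lp B&\Rp B\\\hline
\emb c{c'}&c&c'\\
\asrt\cP&\skp&\skp\\
\havf x\cP&\skp&\hav x\\
B_1;B_2&\Lp{B_1};\Lp{B_2}&\Rp{B_1};\Rp{B_2}\\
\biif{e|e'}{B_1}{B_2}{B_3}{B_4}&\ifc e{\Lp{B_1}}{\Lp{B_3}}&\ifc{e'}{\Rp{B_1}}{\Rp{B_2}}\\
\biwh{e|e'}{\cP|\cP'}EA&\whl e{\Lp A}&\whl{e'}{\Rp A}
\end{array}
\]
The \emph{bi-right projection} $\br B$ is a bicom. It replaces the left command
of each embed $\emb c{c'}$ by $\skp$, the left test of each bi-if by $\TT$, and
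the left test and condition $\cP$ of each bi-while by $\FF$. A bicom is
\emph{well-formed} if each bi-if in it has $\Lp{B_1}\simeq\Lp{B_2}$,
$\Lp{B_3}\simeq\Lp{B_4}$, $\Rp{B_1}\simeq\Rp{B_3}$ and $\Rp{B_2}\simeq\Rp{B_4}$.

Bicoms act on pairs of stores. The embed runs $c$ on the left and then $c'$ on
the right. The bicom $\havf x\cP$ gives $x$ on the right any value that makes
$\cP$ true. A bi-if takes $B_1,B_2,B_3,B_4$ when its tests are respectively
$(\TT,\TT),(\TT,\FF),(\FF,\TT),(\FF,\FF)$. A bi-while with body $A$ stops when
both tests are false. Until then it repeats the first of the following that
applies:
\begin{enumerate}
\item if $\lf e\wedge\cP$, run $\emb{\Lp A}\skp$ (a \emph{left-only} iteration);
\item if $\rg{e'}\wedge\cP'$, run $\br A$ (a \emph{right-only} iteration);
\item if $\lf e\wedge\rg{e'}$, run $A$ (a \emph{joint} iteration);
\item fail.
\end{enumerate}
We write $\models B:\cP\bto\cQ$ if from pairs in $\cP$ the bicom does not fail
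and all its outcomes are in $\cQ$.

Call a bicom \emph{exposed} if the right command of each embed is $\skp$, an
assignment or an assertion. We apply $\chk$ only to exposed bicoms. Relative to
a frame $\vs$, it replaces $\havf x\cP$ by $\asrt{(\exists x.\,\cP)};\havf x\cP$,
where $x$ is quantified on the right. It replaces the body $A$ of a bi-while by
\[ \havf{x_1}{(\rg{x_1}=E)};\ \havf{x_2}{(\rg{x_2}=(\rg{e'}\wedge\cP'))};\
   \chk(A);\ \asrt{(\rg{x_2}\Rightarrow0\leq E<\rg{x_1})}. \]
The \emph{snapshots} $x_1,x_2$ are outside $\vs$ and are not modified by
$\chk(A)$. Nothing else changes. The frame is left implicit, and always includes
the variables of the bicom and of the specification.

\begin{theorem}[main theorem of \cite{NBKN}]\label{thm:sound}
If $B$ is well-formed and $\vs$ frames $B$, $\cR$ and $\cS$, then
(\ref{eq:sound}) holds.
\end{theorem}

We also use these facts from~\cite{NBKN}: $\br B$ is well-formed if $B$ is, and
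\begin{equation}\label{eq:proj}
\Rp{\br B}=\Rp B,\qquad\Lp{\br B}\simeq\skp,\qquad
\Lp{\chk(B)}\simeq\Lp B,\qquad\br{\chk(B)}=\chk(\br B).
\end{equation}

\subsection{Kinds of failure and a loop rule}

Each failure of $B$ or $\chk(B)$ has one origin. A \emph{left failure} arises in
the left command of an embed. An \emph{alignment failure} arises in case~4 of a
bi-while, or in a relational assertion of $B$ itself. A \emph{right failure}
arises in the right command of an embed, or in an assertion added by $\chk$. A
judgment $\cP\bto\cQ$ holds \emph{weakly} if from $\cP$ there is no right
failure and all normal outcomes are in $\cQ$. Weak judgments obey the usual
rules of sequencing and consequence.

\begin{lemma}[loop rule]\label{lem:loop}
Let $B=\biwh{e|e'}{\cP|\cP'}EA$ be exposed, and let $\vs$ frame $B$ and $\cQ$.
Suppose the following hold weakly:
\begin{align}
\emb{\Lp A}\skp&:\ \cQ\wedge\lf e\wedge\cP\bto\cQ,\tag{L}\\
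\chk(\br A)&:\ \cQ\wedge\rg{e'}\wedge\cP'\wedge E=z\ \bto\ \cQ\wedge0\leq E<z
  \qquad\text{for all }z,\tag{R}\\
\chk(A)&:\ \cQ\wedge\lf e\wedge\rg{e'}\wedge\neg\cP\wedge\neg\cP'\bto\cQ.\tag{J}
\end{align}
Then $\chk(B):\cQ\bto\cQ\wedge\neg\lf e\wedge\neg\rg{e'}$ holds weakly. If the
three premises are valid and (\ref{eq:side}) holds, the conclusion is valid.
\end{lemma}

Let $B^\circ$ be $B$ with every filter replaced by $\TT$. A \emph{re-annotation}
of $B$ is a bicom that differs from $B$ only in filters and variants.

\begin{lemma}[erasing checks]\label{lem:erase}
Let $B^*$ be a re-annotation of a well-formed exposed $B$. Consider a run of
$\chk(B^*)$ from $(s,s')$. If it ends in $(t,t')$ then $\Lp B/s\Downarrow t$. If
it ends in a left failure then $\Lp B/s\Downarrow\lightning$. If it ends in an
alignment failure then so does a run of $B^\circ$ from $(s,s')$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:bicoms}.

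\section{Completeness for every alignment}\label{sec:every}

\subsection{Completing an alignment}

Call $B$ \emph{total for $\cR$} if it is well-formed and exposed and $B^\circ$
has no alignment failure from $\cR$. A bicom may fall short of this by hiding a
right havoc in an embed, or by not saying what to do when one loop ends before
the other. We first repair such gaps.

The exposed bicom $\rt(c)$ runs $c$ on the right. It is $\emb\skp c$ if $c$ is
$\skp$, an assignment or an assertion, and otherwise
\begin{align*}
\rt(\hav x)&=\havf x\TT, \qquad\qquad \rt(c;d)=\rt(c);\rt(d),\\
\rt(\ifc ecd)&=\biif{\TT|e}{\rt(c)}{\rt(d)}{\rt(c)}{\rt(d)},\\
\rt(\whl ec)&=\biwh{\FF|e}{\FF|\TT}0{\rt(c)}.
\end{align*}
By induction, $\rt(c)$ is well-formed, $\Lp{\rt(c)}\simeq\skp$,
$\Rp{\rt(c)}=c$ and $\br{\rt(c)}=\rt(c)$. However it is annotated, it has no
left or alignment failures.

Let $\tilde c$ be $c$ with each loop body $d$ replaced, recursively, by
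$\ifc\FF\skp d$. The \emph{completion} $\cmp$ distributes over sequence and
bi-if, and otherwise
\begin{gather*}
\cmp\emb c{c'}=\emb{\tilde c}\skp;\rt(c'),\qquad
\cmp(\asrt\cP)=\emb\skp\skp,\qquad\cmp(\havf x\cP)=\havf x\TT,\\
\cmp(\biwh{e|e'}{\cP|\cP'}EA)=
 \biwh{e|e'}{(\cP\vee\neg\rg{e'})|(\cP'\vee\neg\lf e)}0{A'},\\
\text{where }A'=\biif{\FF|\TT}{\rt(\Rp A)}{\rt(\Rp A)}{\cmp(A)}{\cmp(A)}.
\end{gather*}
The bi-if $A'$ takes its third branch in a joint iteration and its first in a
right-only iteration. The tilde serves only to keep enclosing bi-ifs
well-formed.

\begin{lemma}\label{lem:cmp}
If $B$ is well-formed then $\cmp(B)$ is total for $\TT$, and its projections are
semantically equal to those of $B$. Every terminating run of $B^\circ$ is a run
of $\cmp(B)$ with the same interleaving of assignments, havocs and unary
assertions.
\end{lemma}

\subsection{The annotation function}

A \emph{cost} is a framed function $f$ from pairs of stores to
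$\mathbb N^k\cup\{\infty\}$, for some $k$. Tuples are ordered lexicographically,
with $\infty$ on top, so every nonempty set of values has a minimum. Put
$\min\emptyset=\infty$. The best cost that a right command can reach is
\[ \best(c',f)(s,s')=\min\{f(s,t')\mid c'/s'\Downarrow t'\}. \]
For a loop $W$, define a cost with one more component:
\[ f_W(s,s')=\min\{(f(s,t'),j)\mid
   W/s'\Downarrow t'\text{ in $j$ iterations, and }f(s,t')\neq\infty\}. \]
Its first $k$ components are $\best(W,f)$. Let $E_{W,f}$ be its last component,
or $0$ where $f_W=\infty$.

The re-annotation $\ann(B,f)$ leaves embeds and assertions alone, applies
$\ann(-,f)$ to each branch of a bi-if, and otherwise is
\begin{align*}
\ann(\havf x\cP,f)&=\havf x{(f=\best(\hav x,f))},\\
\ann(B_1;B_2,f)&=\ann(B_1,\best(\Rp{B_2},f));\ \ann(B_2,f),\\
\ann(\biwh{e|e'}{\cP|\cP'}EA,\,f)&=\biwh{e|e'}{\cP|\cP'}{E_{W,f}}{\ann(A,f_W)},
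\end{align*}
where $W=\whl{e'}{\Rp A}$. A filter thus minimizes the final cost first, then
the remaining iterations of the outermost enclosing loop, and so on inwards.

\begin{lemma}[optimal annotation]\label{lem:ann}
Let $B$ be well-formed and exposed. Let $f$ be a cost that does not depend on
the left values of variables modified by the left commands in $B$. Then for
every $v\neq\infty$, weakly,
\[ \chk(\ann(B,f)):\ (\best(\Rp B,f)=v)\bto(f=v). \]
\end{lemma}

Lemmas~\ref{lem:cmp} and~\ref{lem:ann} are proved in Appendix~\ref{app:every}.

\subsection{Main result}

The left-first alignment needs no auxiliary variables.

\begin{theorem}\label{thm:seq}
Let $f$ be $0$ on $\cS$ and $\infty$ elsewhere, and let
$B=\emb c\skp;\ann(\rt(c'),f)$. Then $\models c\mid c':\cR\eto\cS$ if and only
if $\models\chk(B):\cR\bto\cS$.
\end{theorem}

\begin{proof}
``If'' is Theorem~\ref{thm:sound}. Conversely, let $(s,s')\in\cR$. The embed
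does not fail, and each of its outcomes $(t,s')$ has $\best(c',f)(t,s')=0$. The
rest of $B$ modifies no left variable and has no left or alignment failures. By
Lemma~\ref{lem:ann} its checked form does not fail and ends with $f=0$.
\end{proof}

For the general case, let $\vs$ frame the bicom and the specification. For each
$x\in\vs$ take a fresh \emph{prophecy variable} $\hat x$ of the same type, and
let $\ws$ be $\vs$ extended with these. Put
\[ \Phi=\bigwedge_{x\in\vs}\lf x=\rg{\hat x}. \]
Define $f_\cS(s,s')=0$ if $(t,s')\in\cS$, where $t$ is any store with
$t(x)=s'(\hat x)$ for $x\in\vs$, and $f_\cS(s,s')=1$ otherwise. This cost
depends only on the right store.

\begin{theorem}[completeness for every alignment]\label{thm:main}
Let $B$ be any well-formed bicom, with projections $c$ and $c'$, and let $\vs$
frame $B$, $\cR$ and $\cS$. Let $C=\cmp(B)$; if $B$ is total for $\cR$, one may
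take $C=B$ instead. The following are equivalent.
\begin{enumerate}
\item[(i)] $\models c\mid c':\cR\eto\cS$.
\item[(ii)] For some re-annotation $C^*$ of $C$ framed by $\ws$, and some
assertion $p$ framed by $\vs$,
\begin{equation}\label{eq:two}
\models\chk(C^*):\cR\wedge\rg p\bto(\Phi\Rightarrow\cS)
\qquad\text{and}\qquad
\models\emb c\skp:\cR\wedge\neg\rg p\bto\FF .
\end{equation}
\item[(iii)] (\ref{eq:two}) holds for $C^*=\ann(C,f_\cS)$ and
$p=\{s'\mid c'/s'\Downarrow t'\text{ for some store }t'\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cmp}, $C$ is total for $\cR$ and its projections are
semantically equal to $c,c'$. Clearly (iii) implies (ii).

Assume (ii), and let $(s,s')\in\cR$. If $s'\notin p$ then $c$ has no outcome
from $s$, and there is nothing to prove. Let $s'\in p$. Theorem~\ref{thm:sound}
gives $\models c\mid c':\cR\wedge\rg p\eto(\Phi\Rightarrow\cS)$, so $c$ does not
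fail from $s$. Suppose $c/s\Downarrow t$. Let $s''$ be $s'$ with each $\hat x$
set to $t(x)$. The pair $(s,s'')$ still satisfies $\cR\wedge\rg p$, so
$c'/s''\Downarrow t''$ for some $t''$ with $(t,t'')$ satisfying
$\Phi\Rightarrow\cS$. Since $c'$ does not modify any $\hat x$, this pair
satisfies $\Phi$ and hence $\cS$. Since $\vs$ frames $c'$, there is also a run
from $s'$ to a store $t'$ that agrees with $t''$ on $\vs$. Then $(t,t')\in\cS$,
which proves (i).

Assume (i), and take $C^*,p$ as in (iii). From $\cR$, any outcome of $c$ is
normal and implies that $c'$ can terminate. This gives the second judgment in
(\ref{eq:two}). For the first, let $(s,s')$ satisfy $\cR\wedge\rg p$ and put
$v=\best(c',f_\cS)(s,s')$. As $s'\in p$, we have $v\in\{0,1\}$. By
Lemma~\ref{lem:ann}, $\chk(C^*)$ has no right failure from $(s,s')$, and each
normal outcome $(t,t')$ has $f_\cS(t,t')=v$. By Lemma~\ref{lem:erase}, a left
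failure would contradict (i) and an alignment failure would contradict totality.

Suppose that such an outcome $(t,t')$ satisfies $\Phi$. The prophecy variables
are never modified, so $t(x)=t'(\hat x)=s'(\hat x)$ for $x\in\vs$. By
Lemma~\ref{lem:erase}, $c/s\Downarrow t$. So (i) gives $c'/s'\Downarrow u'$ with
$(t,u')\in\cS$. As $u'(\hat x)=t(x)$, we get $f_\cS(s,u')=0$, and thus $v=0$.
Hence $f_\cS(t,t')=0$, which under $\Phi$ says that $(t,t')\in\cS$.
\end{proof}

The first two examples of Section~\ref{sec:overview} show that $\Phi$ and $p$
are both needed. The second judgment in (\ref{eq:two}) is vacuous when $c'$ can
terminate from all states allowed by $\cR$. If the expressions and assertions of
$B$, and $\cS$, are definable in first-order arithmetic, then so are $p$ and the
filters and variants in (iii). Indeed, evaluation with an iteration count is
arithmetical by the usual coding of finite runs, and lexicographic minima are
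first-order definable.

\section{Alignment completeness}\label{sec:align}

The annotations of Section~\ref{sec:every} describe the future of the right
program and may be complicated. We now show that simple assertions can be kept
when an automaton proof has them.

\subsection{Filtered automata with failure}

Let $\vs$ frame $c,c',\cR,\cS$, and take an integer variable $\pc\notin\vs$.
Write $\go n$ for $\pc:=n$ and $b$ for the test $\pc\neq0$. Label the primitive
commands, conditionals and loops in $c$ by distinct positive integers. Let
$\ell(d)$ be the first label of a subcommand $d$. Each subcommand also has an
\emph{exit} label. The exit of $c$ is $0$. In $d_1;d_2$ the exit of $d_1$ is
$\ell(d_2)$, and $d_2$ inherits the exit of the sequence. Branches inherit the
exit of their conditional, and the exit of a loop body is the label of the loop.
For the subcommand with label $n$ and exit $m$, put
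\[
D_n=\begin{cases}
a;\go m&\text{for a primitive }a,\\
\ifc e{\go{\ell(d_1)}}{\go{\ell(d_2)}}&\text{for }\ifc e{d_1}{d_2},\\
\ifc e{\go{\ell(d)}}{\go m}&\text{for }\whl ed.
\end{cases}
\]
Let $D$ be the nested conditional that runs $D_n$ if $\pc=n$, and $\skp$ if
$\pc$ is no such label. An evaluation of $D$ is one step of the automaton of
$c$. Define $D'$ likewise from $c'$.

The next definition is our rendering of the annotated, adequately filtered
alignment automata of~\cite{NBN}, extended with failure. Control points are
stored in $\pc$, so an annotation of pairs of control points becomes a single
relation $\cI$.

\begin{definition}\label{def:cert}
A \emph{certificate} for $c\mid c':\cR\eto\cS$ consists of an invariant $\cI$,
alignment conditions $\Lo,\Ro,\Jo$, a filter $\cK$, and a variant $V$ from pairs
of stores to a set with a well-founded relation $\prec$. All are framed by $\vs$
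together with $\pc$, and they satisfy the following.
\begin{itemize}
\item[(C1)] $\cR\wedge\lf\pc=\ell(c)\wedge\rg\pc=\ell(c')\Rightarrow\cI$, and
$\cI\wedge\neg\lf b\wedge\neg\rg b\Rightarrow\cS$.
\item[(C2)] $\Lo\Rightarrow\lf b$, \ $\Ro\Rightarrow\rg b$, \
$\Jo\Rightarrow\lf b\wedge\rg b$, and
$\cI\wedge(\lf b\vee\rg b)\Rightarrow\Lo\vee\Ro\vee\Jo$.
\item[(C3)] For $(s,s')\in\cI\wedge\Lo$, $D$ does not fail from $s$, and
$D/s\Downarrow t$ implies $(t,s')\in\cI$.
\item[(C4)] For $(s,s')\in\cI\wedge\Jo$, $D$ does not fail from $s$, and if
$D/s\Downarrow t$ then $\{(t,t')\in\cK\mid D'/s'\Downarrow t'\}$ is a nonempty
subset of $\cI$.
\item[(C5)] For $(s,s')\in\cI\wedge\Ro$, the set
$\{(s,t')\in\cK\mid D'/s'\Downarrow t'\}$ is a subset of $\cI$ and has a member
with $V(s,t')\prec V(s,s')$.
\end{itemize}
The certificate is \emph{lexicographic} if $V=(V_1,\dots,V_k)$ takes values in
$\mathbb N^k$, $k\geq1$, ordered lexicographically.
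\end{definition}

A relation or expression is \emph{built from} a lexicographic certificate if it
is obtained from the components of the certificate, $\cR$, $\cS$, the
expressions and assertions of $c,c'$, variables and integers. The permitted
operations are addition, comparison, conditional expressions, propositional
connectives, substitution and quantification. In particular, if the data are
definable in Presburger arithmetic, so is everything built from them.

\subsection{Rewriting in the presence of failure}

Kleene algebra with tests equates $\asrt\FF;\whl\TT\skp$ with $\whl\TT\skp$.
Used as left programs, the second satisfies every $\forall\exists$ specification
and the first none with a satisfiable precondition. So the rewriting
of~\cite{NBN} is not available. Instead, let $\approx$ be the least congruence
that contains $\simeq$ and satisfies the following.
\begin{itemize}
\item[(E1)] $(c_1;c_2);c_3\approx c_1;(c_2;c_3)$.
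\item[(E2)] $(\ifc e{c_1}{c_2});d\approx\ifc e{(c_1;d)}{(c_2;d)}$.
\item[(E3)] $\whl ec\approx\ifc e{(c;\whl ec)}\skp$.
\item[(E4)] $\ifc ecd\approx\ifc{e\wedge e_1}c{(\ifc ecd)}$.
\item[(E5)] For an integer $n$, $x:=n;\ifc e{c_1}{c_2}$ is $\approx$ to
$x:=n;c_1$ if $e[n/x]$ is valid, and to $x:=n;c_2$ if $\neg e[n/x]$ is valid.
\item[(E6)] If $X\approx\ifc e{(c;X)}d$, and $c$ is a sequence with an assignment
or havoc among its components, then $X\approx(\whl ec);d$.
\end{itemize}

\begin{lemma}\label{lem:laws}
If $c\approx d$ then $c$ and $d$ are semantically equal.
\end{lemma}

Hence the logic ERHL$_\approx$, which uses $\approx$ in \textsc{eRewrite}, is
sound. Say that a pair of commands \emph{reduces to} another if the second is
reached by $\approx$-rewriting and erasure of ghosts outside $\vs$. A judgment
framed by $\vs$ transfers along a reduction by \textsc{eRewrite} and
\textsc{eGhost}.

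\begin{lemma}[normal form]\label{lem:nf}
The pair $(\go{\ell(c)};\whl bD,\ \ \go{\ell(c')};\whl b{D'})$ reduces to
$(c,c')$.
\end{lemma}

\subsection{From certificates to bicoms and derivations}

\begin{theorem}[alignment completeness]\label{thm:align}
Suppose $c\mid c':\cR\eto\cS$ has a lexicographic certificate.
\begin{enumerate}
\item[(i)] There is a well-formed bicom $B$ whose projections reduce to $(c,c')$
and for which $\models\chk(B):\cR\bto\cS$. Its filters, alignment conditions and
variants, and the loop invariants that prove this judgment, are built from the
certificate without new quantifiers.
\item[(ii)] The judgment has a finite derivation in ERHL$_\approx$ whose
relations and variants are built from the certificate.
\end{enumerate}
Moreover, any certificate can be made lexicographic, with $k=1$, by changing its
variant and nothing else.
\end{theorem}

Here is the bicom. For a relation $\cF$, let $D'[\cF]$ be $\rt(D')$ in which the
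havoc of each step $\hav x;\go m$ has filter $\cF[m/\pc]$, substituting on the
right. Take fresh integer variables $g_1,\dots,g_k,h$. They are used only on the
right, so we omit their superscripts. Let $H$ be $0$ outside $\Ro$. Inside $\Ro$
let it be the least $j$ with $V_j\neq g_j$, or $k$ if there is none. Let $E_j$
be $V_j+1$ if $h\geq j$, and $0$ otherwise. Define
\begin{align*}
A&=\emb D\skp;\ D'[\cK];\ \havf h{(h=[\Ro])},\\
T&=\havf{g_1}{(g_1=V_1)};\dots;\havf{g_k}{(g_k=V_k)};\
   D'[\cK\wedge V\prec(g_1,\dots,g_k)];\ \havf h{(h=H)},\\
U_{k+1}&=\emb\skp\skp,\\
U_j&=\biwh{\FF|(b\wedge h\geq j)}{\FF|\TT}{E_j}{(T;U_{j+1})}\qquad(1\leq j\leq k),\\
B&=\emb{\go{\ell(c)}}{\go{\ell(c')}};\ \biwh{b|b}{\Lo|\Ro}{[\Ro]}{(A;U_1)}.
\end{align*}
The bicom $T$ takes one right step and records in $h$ the first component of $V$
that decreased. The loop $U_j$ continues as long as $\Ro$ holds and
$V_1,\dots,V_{j-1}$ stay fixed, so $V_j$ bounds its iterations. The main loop has
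invariant $\cI$. Appendix~\ref{app:align} proves the theorem and the two lemmas.

\subsection{Limits}

Some extension of $\simeq$ is necessary, even for deterministic, terminating
programs without assertions.

\begin{theorem}\label{thm:neg}
Judgment (\ref{eq:split}) has a lexicographic certificate definable in
Presburger arithmetic. It has no ERHL derivation, finite or not, in which all
pre- and postconditions are Presburger-definable.
\end{theorem}

The proof, in Appendix~\ref{app:align}, finds a use of \textsc{eSeq} at which the
two sides have done different numbers of iterations. The intermediate relation
there defines an infinite subset of a parabola.

\begin{remark}\label{rem:collatz}
The change of variant in the last sentence of Theorem~\ref{thm:align} cannot
always be made within the given assertion language. Let $\gamma$ map the
positive integers to themselves and be affine on each residue class modulo some
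number. Kurtz and Simon~\cite{KS} prove that it is $\Pi^0_2$-complete to decide,
given $\gamma$, whether all orbits reach $1$. That property is the validity of
$\skp\mid\whl{x\neq1}{x:=\gamma(x)}:\rg x\geq1\eto\TT$. When valid, this judgment
has a left-first Presburger certificate. Its invariant says that $x\geq1$, that
$\pc$ holds a control point, and that $x\neq1$ in the body. Its variant is
$(\rg\pc,\rg x)$, and $\prec$ is the converse of the step relation on the
invariant. But finite derivations written wholly in Presburger arithmetic are
recursively enumerable. So some valid judgment of this form has no such
derivation in ERHL$_\approx$.
\end{remark}

\section{Related work}

Bicoms, $\chk$, ERHL and their soundness are due to~\cite{NBKN}. The closest
completeness results are those of Nagasamudram, Banerjee and
Naumann~\cite{NBN}. For programs without failure, they introduce filtered
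automata, prove them semantically complete, and prove the logic ERHL+ alignment
complete. Theorem~\ref{thm:align} follows their plan of rewriting each program
to one loop over a program counter, a normal form with a long
history~\cite{Harel}. They also use the loop tiling law behind our loops $U_j$.
What we add is the treatment of failure, the result for checked bicoms, the
simulation of lexicographic variants, and the lower bound.

Laws (E1)--(E4) and (E6) are modelled on guarded Kleene algebra with
tests~\cite{GKAT}, in the version without early termination studied by Schmid,
Kapp\'e, Kozen and Silva~\cite{SKKS}. Rule (E6) goes back to
Salomaa~\cite{Salomaa}. That a poor alignment can force nonlinear invariants was
shown by Shemer, Gurfinkel, Shoham and Vizel~\cite{SGSV}.
Theorem~\ref{thm:neg} applies this phenomenon to all derivations of a logic,
including those that use ghosts.

Prophecy variables are due to Abadi and Lamport~\cite{AL}. Unno, Terauchi and
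Koskinen~\cite{UTK} prophesy the final values of the universal run, as we do, in
a sound and complete constraint encoding of generalized noninterference. There
the scheduler is among the unknowns. Beutner and Finkbeiner~\cite{BF} show that
prophecies make strategy-based verification of $\forall^*\exists^*$ HyperLTL
complete on finite-state systems. In Theorem~\ref{thm:main} the alignment is
prescribed and arbitrary, the state space is infinite, and programs may fail.

Beutner's logic~\cite{Beutner} is complete for $\forall^*\exists^*$ judgments,
and Relational Hyper Hoare Logic~\cite{RHHL} is relatively complete for
arbitrary quantifier alternation. Wu, Wu and Cao~\cite{WWC} encode
$\forall\exists$ judgments in unary Hoare logic, with assertions that mention the
existential program. Theorem~\ref{thm:seq} is the counterpart of such results for
$\chk$. Relative completeness supplies some proof of each valid judgment.
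Theorems~\ref{thm:main} and~\ref{thm:align} also control its alignment and its
assertions.

\section{Conclusion}

With prophecy of the final left state, the filter-adequacy transformation gives
an exact reduction of $\forall\exists$ to $\forall\forall$ under any well-formed
bicom. With rewriting laws that respect failure, the transformation and ERHL
both reproduce automaton proofs with the same invariants. The four original laws
do not suffice for ERHL. These results concern the core language
of~\cite{NBKN}, without procedures or heaps, and the proofs have not been
machine checked.

\appendix

\section{Appendix for Section~\ref{sec:bicoms}}\label{app:bicoms}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
It suffices to show that an iteration of $\chk(B)$ from $\cQ$ has no right
failure and restores $\cQ$ if it ends normally.

In a left-only iteration, the left projection turns the snapshots and the added
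assertions into $\skp$. By (\ref{eq:proj}) the iteration behaves as
$\emb{\Lp A}\skp$, and (L) applies.

The other iterations first set $x_1,x_2$, on which no relation in the premises
depends. The rest of the body does not modify them. In a joint iteration $x_2$
is false, so (J) applies and the closing assertion holds. In a right-only
iteration the body continues with $\br{\chk(A)}=\chk(\br A)$. Premise (R), with
$z$ the value of $x_1$, gives $\cQ$ and the closing assertion.

If the premises are valid, no iteration fails at all, and (\ref{eq:side})
excludes case~4 of the semantics.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:erase}]
Delete from the run the snapshots and the assertions added by $\chk$. No command,
test, alignment condition or assertion of $B^\circ$ reads a snapshot variable,
and $B^\circ$ allows every choice that a filter allows. By induction on the
evaluation, what remains is a run of $B^\circ$ with the same left stores, with
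right stores that agree on the frame, and with the same kind of ending. This
proves the third claim.

For the first two, use induction on the evaluation of $B^\circ$. In a bi-if,
well-formedness makes the left projection of the branch taken semantically equal
to the branch taken by $\Lp B$. In a bi-while, each left-only or joint iteration
yields an iteration of the left loop. A right-only iteration neither changes the
left store nor has a left failure. The other cases are immediate.
\end{proof}

\section{Appendix for Section~\ref{sec:every}}\label{app:every}

\begin{proof}[Proof of Lemma~\ref{lem:cmp}]
The map $c\mapsto\tilde c$ preserves semantics. It also preserves $\simeq$, since
it is compositional and respects each of the four laws. Induction on $B$ gives
$\Lp{\cmp(B)}\simeq\widetilde{\Lp B}$ and $\Rp{\cmp(B)}\simeq\Rp B$. So the bi-ifs
inherited from $B$ remain well-formed. The new bi-if $A'$ is well-formed because
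all four of its branches have right projection $\simeq\Rp A$. Clearly $\cmp(B)$
is exposed and has no relational assertions.

In a bi-while inherited from $B$, if exactly one test is true then so is the new
alignment condition for that side. Thus case~4 does not occur. Left-only
iterations run an embed, right-only iterations run $\rt(\Rp A)$, and joint
iterations run $\cmp(A)$. By induction none of these has an alignment failure.

The last claim follows by induction on evaluation. Wherever the old conditions
select an iteration, the new ones select the same kind. A right-only iteration of
$B^\circ$ is a run of $\Rp A$, and every such run is one of $\rt(\Rp A)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ann}]
Use induction on the number of bicom constructors in $B$, for all $f$ and $v$.
This number is the same for $A$ and $\br A$. The costs $\best(d,f)$ and $f_W$
inherit from $f$ the common frame and the independence from modified left
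variables. Start from $(s,s')$ with $\best(\Rp B,f)(s,s')=v$.

\emph{Case $\emb ca$.} The command $a$ has exactly one outcome from $s'$. As
$v\neq\infty$, it is a store $t'$ with $f(s,t')=v$. So there is no right failure,
and if $c/s\Downarrow t$ then $f(t,t')=f(s,t')=v$.

\emph{Case $\asrt\cP$.} Any failure is an alignment failure, and
$\best(\skp,f)=f$.

\emph{Case $\havf x\cP$.} The cost $\best(\hav x,f)$ does not depend on $x$ on
the right. So the filter admits exactly the values that make $f=v$. The minimum
is attained, so the added assertion holds.

\emph{Case $B_1;B_2$.} Use the two induction hypotheses and
$\best(d_1;d_2,f)=\best(d_1,\best(d_2,f))$.

\emph{Case of a bi-if.} Let $B_i$ be the branch taken. By well-formedness,
$\Rp{B_i}$ has the same outcomes from $s'$ as $\Rp B$. Apply the induction
hypothesis for $B_i$.

\emph{Case of a bi-while with body $A$.} Let $W=\Rp B$ and $E=E_{W,f}$. We apply
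Lemma~\ref{lem:loop} with $\cQ=(\best(W,f)=v)$. Premise (L) holds weakly because
$\cQ$ does not depend on what $\Lp A$ modifies.

Suppose $\cQ\wedge\rg{e'}\wedge E=z$ holds, so that $f_W=(v,z)$. As the test is
true, a terminating run of $W$ with $j$ iterations is a run of $\Rp A$ followed
by a run of $W$ with $j-1$ iterations, and conversely. Adding one to the last
component preserves the order. Therefore
\[ z\geq1\qquad\text{and}\qquad\best(\Rp A,f_W)=(v,z-1). \]
The induction hypothesis for $A$ and $f_W$ shows that $\chk(\ann(A,f_W))$ has no
right failure and ends with $f_W=(v,z-1)$. That equation implies
$\cQ\wedge0\leq E<z$, which gives (J). The filters and variants chosen by $\ann$
depend only on right projections of sub-bicoms, so (\ref{eq:proj}) gives
$\br{\ann(A,f_W)}=\ann(\br A,f_W)$. Hence the induction hypothesis for $\br A$
gives (R) in the same way.

On exit $e'$ is false, so $f=\best(W,f)=v$.
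\end{proof}

\section{Appendix for Section~\ref{sec:align}}\label{app:align}

\subsection{Proofs of Lemmas~\ref{lem:laws} and~\ref{lem:nf}}

\begin{proof}[Proof of Lemma~\ref{lem:laws}]
An \emph{observation} of $c$ from $s$ is the list of stores produced by the
assignments and havocs in a finite initial part of an execution. It is marked
\emph{done} if that part terminates normally and \emph{failed} if it fails, and
in every case it may be marked \emph{partial}. Call two commands equivalent if
they have the same observations from each store. The observations of a compound
command are determined by those of its parts, so this is a congruence.
Observations determine outcomes. The four laws of $\simeq$ and (E1)--(E5)
plainly preserve observations.

For (E6), both $X$ and $(\whl ec);d$ solve the equation $Y=\ifc e{(c;Y)}d$ up to
equivalence. An observation of the right-hand side is of one of three forms: an
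observation of $d$; a partial or failed observation of $c$; or a done observation
of $c$ followed by an observation of $Y$. In the third form the observation of
$Y$ is strictly shorter, because a done observation of $c$ is nonempty. By
induction on length, any two solutions have the same observations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
We use (E1) silently. Instrument subcommands as follows, where $n$ is the label
of the subcommand:
\begin{align*}
a^+&=\go n;a,&(\ifc e{d_1}{d_2})^+&=\go n;\ifc e{d_1^+}{d_2^+},\\
(d_1;d_2)^+&=d_1^+;d_2^+,&(\whl ed)^+&=\go n;\whl e{(d^+;\go n)}.
\end{align*}
Put $X_n=\go n;\whl bD$. By (E3) and (E5), $X_0\approx\go0$, and
$X_n\approx\go n;D_n;\whl bD$ for each label $n\neq0$. We show by induction that
$X_{\ell(d)}\approx d^+;X_m$ for each subcommand $d$ with exit $m$.

For a primitive this is the equation just stated. For a sequence, chain the two
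hypotheses. For a conditional, (E2) gives
$X_n\approx\go n;\ifc e{X_{\ell(d_1)}}{X_{\ell(d_2)}}$. Apply the hypotheses and
then (E2) from right to left. For $\whl ed$, (E2) gives $X_n\approx\go n;Y$,
where $Y=\ifc e{X_{\ell(d)}}{X_m}$. By hypothesis
$X_{\ell(d)}\approx d^+;X_n\approx(d^+;\go n);Y$. So (E6) gives
$Y\approx(\whl e{(d^+;\go n)});X_m$, as required.

Thus $X_{\ell(c)}\approx c^+;\go0$, and likewise for $c'$. In these two commands
$\pc$ is a ghost. Erasing it leaves $c$ and $c'$ up to $\simeq$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:align}}

\paragraph{Changing the variant.}
Call a move from $(s,s')\in\cI\wedge\Ro$ to $(s,t')\in\cK$ with
$D'/s'\Downarrow t'$ a \emph{kept step}. By (C5), kept steps stay in $\cI$, and as
long as $\Ro$ holds one can be chosen that decreases $V$. So from each pair in
$\cI\wedge\Ro$ some finite sequence of kept steps leaves $\Ro$. Let $V'$ be the
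least length of such a sequence, and $0$ outside $\cI\wedge\Ro$. It has the
required frame. The first step of a shortest sequence decreases $V'$, so (C5)
holds for $V'$. The other conditions do not mention the variant.

From now on the certificate is lexicographic and $B$ is as in
Section~\ref{sec:align}. It is exposed. It is well-formed because its only bi-ifs
come from $\rt(D')$. Also $\br T=T$ and $\br{U_j}=U_j$.

\paragraph{The projections.}
We have $\Lp B\simeq\go{\ell(c)};\whl bD$. In $\Rp B$ the variables $g_j$ are
havocked but never read, so they can be erased. Put $G=D';\hav h$, and
\[ u_{k+1}=\skp,\qquad u_j=\whl{b\wedge h\geq j}{(G;u_{j+1})},\qquad W=\whl bG . \]
After the erasure, $\Rp B$ is $\approx$ to $\go{\ell(c')};\whl b{(G;u_1)}$.

We claim $W\approx u_j;W$, by downward induction on $j$. This is clear for
$j=k+1$. For $j\leq k$, (E3), (E4) and the induction hypothesis give
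\[ W\approx\ifc{b\wedge h\geq j}{(G;W)}W
    \approx\ifc{b\wedge h\geq j}{((G;u_{j+1});W)}W , \]
and (E6) proves the claim. Hence $W\approx\ifc b{((G;u_1);W)}\skp$, and (E6) gives
$W\approx\whl b{(G;u_1)}$. In $W$ the variable $h$ is a ghost. Erase it and apply
Lemma~\ref{lem:nf}.

\paragraph{One filtered step.}
We use the following fact.
\begin{itemize}
\item[($*$)] If $\{(s,t')\in\cF\mid D'/s'\Downarrow t'\}$ is nonempty, then
$\chk(D'[\cF])$ does not fail from $(s,s')$ and its outcomes lie in that set.
\end{itemize}
If the step selected by $\pc$ is a havoc, its filter admits exactly the values
that lead into $\cF$, and there is such a value. Any other step has a single
outcome, which must then be the member of the set.

\paragraph{The inner loops.}
With integer parameters $z_1,\dots,z_k$, define
\begin{align*}
\cQ_0&=\cI\wedge0\leq h\leq k\wedge(h\geq1\Leftrightarrow\Ro),\\
\cQ_j&=\cQ_{j-1}\wedge z_j>0\wedge(h>j\Rightarrow V_j+1=z_j)
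        \wedge(h=j\Rightarrow V_j+1<z_j).
\end{align*}
The parameter $z_j$ stands for the snapshot of $E_j$. For $1\leq j\leq k$ we claim
\begin{equation}\label{eq:T}
\models\chk(T):\ \cQ_{j-1}\wedge h\geq j\wedge E_j=z_j\ \bto\ \cQ_j .
\end{equation}
The precondition implies $\cI\wedge\Ro$ and $V_i+1=z_i$ for all $i\leq j$. The
filters for the $g_i$ and for $h$ can always be met. So after the first $k$ havocs
we have $g_i+1=z_i>0$ for $i\leq j$. By (C5) and ($*$), the filtered step does not
fail and establishes $\cI\wedge V\prec(g_1,\dots,g_k)$. If $\Ro$ is now false then
$h$ becomes $0$, and $\cQ_j$ holds. Otherwise $h$ becomes the first index at which
$V$ and $g$ differ. Then $V_i=g_i$ for $i<h$ and $V_h<g_h$, so again $\cQ_j$ holds.

Next, by downward induction on $j$ from $k+1$ to $1$,
\begin{equation}\label{eq:U}
\models\chk(U_j):\ \cQ_{j-1}\bto\cQ_{j-1}\wedge h<j .
\end{equation}
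For $j=k+1$ this follows from $h\leq k$. For $j\leq k$, use Lemma~\ref{lem:loop}
with invariant $\cQ_{j-1}$. Premises (L) and (J) have false preconditions, and
(\ref{eq:side}) is trivial. For (R), equation (\ref{eq:T}) and the induction
hypothesis show that the body establishes $\cQ_j\wedge h\leq j$. If $h=j$ then
$E_j=V_j+1<z_j$, and if $h<j$ then $E_j=0<z_j$. So (R) holds. On exit
$b\wedge h\geq j$ is false on the right. Since $h\geq1$ implies $\Ro$ and thus
$\rg b$, we get $h<j$.

\paragraph{The main loop.}
Use Lemma~\ref{lem:loop} with invariant $\cI$. Condition (\ref{eq:side}) follows
from (C2). Premise (L) is (C3), because $\Lp{A;U_1}\simeq D$.

The precondition of (J) implies $\cI\wedge\Jo$, by (C2). From there $\chk(A)$ does
not fail and establishes $\cQ_0$, by (C4) and ($*$). The precondition of (R)
implies $\cI\wedge\Ro$ and $z=1$. From there $\chk(\br A)$ does not fail and
establishes $\cQ_0$, by (C5) and ($*$). In both cases (\ref{eq:U}) for $j=1$ then
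gives $\cI\wedge\neg\Ro$. This restores the invariant and makes the variant $0$.

By (C1), the initial embed establishes $\cI$ and the loop ends in $\cS$. The
invariants $\cI,\cQ_0,\dots,\cQ_{k-1}$ and all annotations of $B$ are built from
the certificate without new quantifiers. This proves (i).

\paragraph{The derivation.}
First, a valid judgment $d\mid d':\cP\eto\cQ$ with $d,d'$ loop-free is derivable
by the permitted operations alone. Compute the weakest $\cM$ with
$\skp\mid d':\cM\eto\cQ$, and then the weakest $\cM_0$ with
$d\mid\skp:\cM_0\eto\cM$, by recursion on the commands. Primitives use the axioms.
Sequences use \textsc{eSeq} and $\skp\simeq\skp;\skp$. Conditionals use
\textsc{eIf4}, \textsc{eFalse}, \textsc{eConseq} and $\skp\simeq\ifc\TT\skp\skp$.
Validity says that $\cP\Rightarrow\cM_0$, so \textsc{eSeq}, \textsc{eRewrite} and
\textsc{eConseq} finish the derivation.

The proof of (i) used only valid judgments about loop-free bicoms, sequencing,
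consequence, false preconditions and Lemma~\ref{lem:loop}. Replace each judgment
$\chk(C):\cP\bto\cQ$ in it by $\Lp C\mid\Rp C:\cP\eto\cQ$. The loop-free ones are
valid by Theorem~\ref{thm:sound}, and so derivable as just shown. By
(\ref{eq:proj}), each use of Lemma~\ref{lem:loop} becomes a use of \textsc{eDo},
up to \textsc{eRewrite}. The remaining steps become \textsc{eSeq},
\textsc{eConseq} and \textsc{eFalse}. All of this is uniform in the parameters, so
we have a finite derivation of $\Lp B\mid\Rp B:\cR\eto\cS$. The reduction of the
projections to $(c,c')$ extends it without new relations. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:neg}}

\paragraph{The certificate.}
Let $\cI$ say that $n\geq0$, that the sides agree on $n,i,y$, and that their
control points correspond: both are at a loop test, both are at the same
assignment of the body, or both are final. Let $\Ro$ say that the right side is at
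the test of $w_1$ with $i\geq n$. Take $\Lo=\FF$,
$\Jo=\lf b\wedge\rg b\wedge\neg\Ro$, $\cK=\TT$ and $V=[\Ro]$. A joint step
preserves $\cI$, since $i<n$ implies $i<2n$. A right-only step moves to the test of
$w_2$, which preserves $\cI$ and falsifies $\Ro$. So (C1)--(C5) hold.

\paragraph{Cores.}
Define $\core(d)$ bottom-up. Replace assignments and havocs of variables other
than $n,i,y$ by $\skp$, and apply the four laws of $\simeq$ from left to right.
This function is compositional and gives both sides of each law the same value. So
it is invariant under $\simeq$. It is also invariant under erasure of a ghost
other than $n,i,y$. If $n,i,y$ frame $\core(d)$ then, by induction, $d$ and
$\core(d)$ have the same outcomes when restricted to these variables.

For a relation $\cP$, let $N(\cP)$ be the set of values of $n$ in pairs that
satisfy $\cP\wedge\cR_0$. As $N(\cR_0)$ is infinite, the theorem follows from this
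claim.

\begin{quote}
Suppose $d\mid d':\cP\eto\cQ$ has an ERHL derivation with Presburger pre- and
postconditions, where $\core(d)=w_2$, $\core(d')=w_1;w_2$ and
$\cQ\Rightarrow\lf y=\rg y$. Then $N(\cP)$ is finite.
\end{quote}

\paragraph{Proof of the claim.}
Use induction on the derivation. The case \textsc{eFalse} is trivial. For
\textsc{eConseq}, \textsc{eDisj} and \textsc{eRewrite}, the hypothesis applies to
the premises. It does so for \textsc{eGhost} too: the commands in the conclusion
read $n$ and modify $i$ and $y$, so the ghost is none of these. In \textsc{eIf4},
neither core is a conditional, so both tests are $\TT$ and the hypothesis applies
to the first premise. The axioms and \textsc{eDo} cannot occur, because the core
of a primitive or a loop is not a sequence.

It remains to treat \textsc{eSeq}, with premises $d_1\mid d_1':\cP\eto\cM$ and
$d_2\mid d_2':\cM\eto\cQ$. Both are valid, by soundness. The cores of $(d_1,d_2)$
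are $(\skp,w_2)$ or $(w_2,\skp)$; put $\alpha=0$ or $2$ accordingly. The cores of
$(d_1',d_2')$ are $(\skp,\,w_1;w_2)$, $(w_1,w_2)$ or $(w_1;w_2,\,\skp)$; put
$\beta=0$, $1$ or $2$. All four commands terminate and are deterministic on
$n,i,y$. From $\cR_0$, the commands $d_1$ and $d_1'$ end with $i=\alpha n$ and
$i=\beta n$.

If $\alpha=\beta=0$, the first premise gives $N(\cP)\subseteq N(\cM)$, and the
hypothesis applies to the second. If $\alpha=\beta=2$, the second premise gives
$\cM\Rightarrow\lf y=\rg y$, and the hypothesis applies to the first.

Otherwise $\alpha\neq\beta$. Let
\[ \cM'=\cM\wedge\lf n=\rg n\geq0\wedge\lf i=\alpha\lf n\wedge\rg i=\beta\lf n , \]
and let $Z\subseteq\mathbb Z^2$ be the set of values of $(\lf n,\lf y-\rg y)$ on
$\cM'$. It is Presburger-definable. By the first premise, each $n\in N(\cP)$ is
the first coordinate of a point of $Z$.

Put $\tau(m)=m(m-1)/2$. From $\cM'$, the commands $d_2$ and $d_2'$ add
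$\tau(2n)-\tau(\alpha n)$ and $\tau(2n)-\tau(\beta n)$ to $y$. By the second
premise the results are equal. So $Z$ lies on the graph of
$n\mapsto\tau(\alpha n)-\tau(\beta n)$, which is a parabola because
$\alpha^2\neq\beta^2$. A Presburger-definable set is a finite union of translates
of finitely generated monoids~\cite{GS}, so an infinite one has infinitely many
points on a line. A line meets a parabola in at most two points. Hence $Z$ is
finite, and so is $N(\cP)$. \qed

\end{document}
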